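\documentclass[prd,twocolumn,aps,nofootinbib]{revtex4-1}
\usepackage{bm}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\boldmath
LHC Bounds on Top-Charm Dilution of the $\tau$--$\mu$ Mechanism\\
for Muon $g-2$ in General Two Higgs Doublet Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the general two Higgs doublet model, the couplings $\rho_{\tau\mu}$ and
$\rho_{\mu\tau}$ shift muon $g-2$ at one loop, and LHC search for
$gg\to H,A\to\tau\mu$ then limits the top coupling $\rho_{tt}$. It has been
proposed that a second top coupling, $\rho_{tc}$, can relax this limit by
diluting $H\to\tau\mu$. We show that existing data largely remove this
possibility. The same coupling drives $c\bar b\to H^+$, which populates the
trilepton region of the ATLAS $WWW$ measurement through $H^+\to HW^+$, and the
single muon spectrum through $H^+\to\mu^+\nu$. We derive lower bounds on both
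acceptances analytically, and combine them with estimated efficiencies. For the
established benchmarks $m_H=300$~GeV and $m_A=m_{H^+}=420$, 500~GeV, we find
$|\rho_{tc}|\lesssim0.085$, 0.094, against 0.19, 0.32 from $B\to D\ell\nu$
universality. The $H\to\tau\mu$ branching ratio stays above 88\%, 82\% rather
than 60\%, 29\%, for any phases and relative size of the two lepton couplings.
The limit on $\rho_{tt}$ can then be relaxed by only 10\%. We also strengthen the
bound on $\rho_{tc}$ for heavier spectra.
\end{abstract}

\maketitle

\section{Introduction}

The final Fermilab measurement of muon $g-2$~\cite{FNAL25}, together with the
updated Standard Model (SM) prediction~\cite{WP25}, gives
\begin{align}
a_\mu({\rm Exp})-a_\mu({\rm SM})=(38\pm63)\times10^{-11},
\label{da}
\end{align}
in place of the $(251\pm59)\times10^{-11}$ of 2021~\cite{FNAL21}. New Physics is
no longer required, but a contribution comparable to the SM electroweak one is
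still allowed. We shall use two reference values. The first,
$\Delta a_\mu=192\times10^{-11}$, is the lower $1\sigma$ edge of the 2021 result
and permits direct comparison with earlier work. The second,
$100\times10^{-11}$, is about the upper $1\sigma$ edge of Eq.~(\ref{da}).

The general two Higgs doublet model (g2HDM), which has no $Z_2$ symmetry, can
supply such a shift through $\tau$--$\mu$ couplings of the extra neutral bosons
$H$ and $A$~\cite{Assamagan,Davidson,Omura}. Hou, Jain, Kao, Kumar and
Modak~\cite{Hou} studied this mechanism in the presence of extra top Yukawa
couplings, for $m_H=300$~GeV and $m_A=m_{H^+}=340$, 420, 500~GeV. They found that
the CMS search for $gg\to H\to\tau\mu$~\cite{CMStaumu} limits $\rho_{tt}$ more
strongly than $\tau\to\mu\gamma$ does, but that $\rho_{tc}$ can weaken the limit
by opening $H\to t\bar c,\,\bar tc$. With $\rho_{tc}$ at the bound from
$B\to D\ell\nu$ universality~\cite{IguroTobe,IOT}, the dilution is only 5\% at
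340~GeV. For the other two masses they obtained
\begin{align}
|\rho_{tc}|\lesssim0.19,\ 0.32,\quad
{\cal B}(H\to\tau\mu)\gtrsim0.60,\ 0.29.
\label{old}
\end{align}
They added a rough estimate, borrowed from a study without lepton
couplings~\cite{HouModak}, that same-sign dilepton data might lower 0.32 to about
0.15. They proposed $\tau\mu\,bW$ and $t\bar c\,bW$ as signatures for future search.

Other studies leave this dilution open. Multilepton limits on electroweak pair
production require $m_H>560$~GeV for small $A$--$H$ splitting~\cite{WangZhang},
and a later survey quotes a window of 500--1600~GeV~\cite{IKLT}, but both set the
extra quark couplings to zero. Conversely, the LHC searches for
$\rho_{tc}$~\cite{ATLAStc,CMStc,CMSHp} target top quark final states and omit
$\rho_{\tau\mu}$.

The process we exploit, $c\bar b\to H^+$, was discussed in Ref.~\cite{IguroTobe},
and in the form $cg\to bH^+$ in Ref.~\cite{Ghosh}. Searches for $W'\to\ell\nu$
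have been applied to charged Higgs bosons in other
settings~\cite{Flavorful,IOTtaunu}. Closest to our work, Iguro, Omura and
Takeuchi~\cite{IOT} suggested that $\tau\nu$ and $\mu\nu$ resonance searches might
give the best bound on $\rho_{tc}$ in the present scenario, and noted the lack of
a dedicated study. We know of no subsequent bound of this kind.

Our main observation is that the $\tau\mu W$ signature proposed in Ref.~\cite{Hou}
has in effect been searched for already. It yields $\mu^\pm\mu^\pm e^\mp$ and
$e^\pm e^\pm\mu^\mp$ events, which ATLAS counted when measuring $WWW$
production~\cite{WWW}. From that count we replace Eq.~(\ref{old}) by
\begin{align}
|\rho_{tc}|\lesssim0.085,\ 0.094,\quad
{\cal B}(H\to\tau\mu)\gtrsim0.88,\ 0.82.
\label{new}
\end{align}
The bound on the branching ratio does not need the assumption
$\rho_{\tau\mu}=\rho_{\mu\tau}$ of Ref.~\cite{Hou}. We also carry out the $\mu\nu$
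suggestion of Ref.~\cite{IOT}, which covers heavier or more compressed spectra.
The analysis is analytic and uses leading order kinematics. No events are
simulated, so the detector efficiencies are estimates, and we display how the
results depend on them.

Sec.~II relates muon $g-2$ to the decay widths. Sec.~III derives the two LHC
bounds and compares them with $B\to D\ell\nu$. Sec.~IV discusses consequences and
limitations, and concludes.

\section{One-loop mechanism and dilution}

We work, as in Ref.~\cite{Hou}, in the alignment limit with a $CP$ conserving
potential and $m_A=m_{H^+}>m_H$. Setting $V_{tb}=1$, the extra Yukawa couplings
we keep are
\begin{align}
{\cal L}=&-\frac{H+iA}{\sqrt2}
 \left(\rho_{\tau\mu}\bar\tau_L\mu_R+\rho_{\mu\tau}\bar\mu_L\tau_R\right)\notag\\
&-\frac{H-iA}{\sqrt2}\,\bar t_L\left(\rho_{tt}t_R+\rho_{tc}c_R\right)\notag\\
&-H^+\left(\rho_{\tau\mu}\bar\nu_\tau\mu_R+\rho_{\mu\tau}\bar\nu_\mu\tau_R\right)\notag\\
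&+H^+\left(\rho_{tt}^*\bar t_R+\rho_{tc}^*\bar c_R\right)b_L+{\rm h.c.},
\end{align}
and all four may be complex. The chirally enhanced one-loop effect
is~\cite{Omura,IOT}
\begin{align}
\Delta a_\mu&=F\,{\rm Re}(\rho_{\tau\mu}\rho_{\mu\tau}),\notag\\
F&=\frac{m_\mu m_\tau}{16\pi^2}\left[g(m_H)-g(m_A)\right],
\end{align}
with $g(m)=[\ln(m^2/m_\tau^2)-3/2]/m^2$. Unless stated otherwise, pairs of numbers
refer to the two benchmarks $m_H=300$~GeV and $m_{H^+}=420$, 500~GeV. Thus
$F=(5.21,\,6.92)\times10^{-8}$.

Decay rates depend on $S\equiv|\rho_{\tau\mu}|^2+|\rho_{\mu\tau}|^2$, which obeys
\begin{align}
S\ \geq\ 2|\rho_{\tau\mu}\rho_{\mu\tau}|\ \geq\ S_0\equiv2|\Delta a_\mu|/F.
\label{S0}
\end{align}
Equality holds for real $\rho_{\tau\mu}=\rho_{\mu\tau}$. For
$\Delta a_\mu=192\times10^{-11}$ one has $S_0=0.0737$, 0.0555, which reproduces
the values $\rho_{\tau\mu}=0.192$, 0.167 of Ref.~\cite{Hou}.

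In units of $m_H/16\pi$, the tree level widths of $H$ to $\tau\mu$ and $tc$,
summed over charges, are $S$ and $3\kappa|\rho_{tc}|^2$. Here
$\kappa=(1-m_t^2/m_H^2)^2$, which is 0.448 at 300~GeV. Other modes are negligible
below $t\bar t$ threshold, so
\begin{align}
{\cal B}(H\to\tau\mu)=\frac1{1+d},\qquad d\equiv\frac{3\kappa|\rho_{tc}|^2}{S}.
\label{ddef}
\end{align}
The rate for $gg\to H\to\tau\mu$ scales as $|\rho_{tt}|^2/(1+d)$. Dilution
therefore relaxes the limit on $|\rho_{tt}|$ by the factor $\sqrt{1+d}$.

In units of $m_{H^+}/16\pi$, the widths of $H^+$ to $\mu^+\nu$, $\tau^+\nu$ and
$c\bar b$ are $|\rho_{\tau\mu}|^2$, $|\rho_{\mu\tau}|^2$ and $3|\rho_{tc}|^2$.
The width to $HW^+$ is
\begin{align}
G=\frac{8p^3}{m_{H^+}v^2},
\end{align}
where $v=246.2$~GeV and $p$ is the $W$ momentum in the $H^+$ frame. The
benchmarks have $p=75.9$, 145.8~GeV and $G=0.137$, 0.817. We take
$|\rho_{tt}|\leq0.1$ throughout, the largest value that $\tau\to\mu\gamma$ allows
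in Ref.~\cite{Hou}. Then $t\bar b$ adds less than 0.03, and the total width is at
most
\begin{align}
w+3|\rho_{tc}|^2,\qquad w\equiv G+S+0.03.
\label{width}
\end{align}

Finally, $H^+$ exchange adds $B\to D\mu\nu_\tau$ to the measured muonic rate.
From the Belle ratio of muon to electron modes,
$0.995\pm0.022\pm0.039$~\cite{Belle}, Ref.~\cite{Hou} finds at $2\sigma$
\begin{align}
|\rho_{tc}\rho_{\tau\mu}|\lesssim C\equiv0.053\,(m_{H^+}/500~{\rm GeV})^2,
\label{BD}
\end{align}
which leads to Eq.~(\ref{old}). We need a version valid for unequal lepton
couplings. Since
$S|\rho_{\tau\mu}|^2\geq|\rho_{\tau\mu}\rho_{\mu\tau}|^2\geq S_0^2/4$,
Eq.~(\ref{BD}) implies
\begin{align}
d\ \lesssim\ 12\kappa\,C^2/S_0^2.
\label{dB}
\end{align}
The right side is 1.4, 4.9 for $\Delta a_\mu=192\times10^{-11}$, and 5.1, 18 for
$100\times10^{-11}$.

\section{\boldmath Flavor Probes vs Resonant $H^+$ Production}

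The partonic cross section for $c\bar b\to H^+$ is
$(\pi/12)|\rho_{tc}|^2\delta(\hat s-m_{H^+}^2)$. That for $b\bar b$ fusion into a
SM-like Higgs boson has the same form, with $\lambda_b=\sqrt2m_b/v$ in place of
$\rho_{tc}$. Summing over $H^\pm$,
\begin{align}
\sigma(pp\to H^\pm)=|\rho_{tc}|^2\sigma_0,\qquad
\sigma_0=2r\,\sigma_{b\bar b}/\lambda_b^2,
\end{align}
where $r$ is the ratio of $c\bar b$ to $b\bar b$ luminosities.

We fix $\sigma_0$ at 13~TeV from published values. At 125~GeV,
$\sigma_{b\bar b}=0.488$~pb~\cite{YR4} and the running mass $m_b=2.79$~GeV give
$\sigma_{b\bar b}/\lambda_b^2=1900$~pb. At 750~GeV, the luminosity coefficients
of Ref.~\cite{Fran} are $C_{b\bar b}=15.3$ and $C_{c\bar c}=36$. They give
$\sigma_{b\bar b}/\lambda_b^2=3C_{b\bar b}/(16\pi s)=2.1$~pb and
$r\simeq(C_{c\bar c}/C_{b\bar b})^{1/2}\simeq1.5$. Sea quark luminosities steepen
with mass, so a power law through the two points underestimates the rate between
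them. Also, $r$ grows toward lower scales. Rounding down, we use
\begin{align}
\sigma_0=6~{\rm pb}\times(750~{\rm GeV}/m_{H^+})^{3.8},
\label{sigma0}
\end{align}
which is 54.3, 28.0 and 6.0~pb at 420, 500 and 750~GeV.

Both acceptances follow from $H^+$ having spin zero. In its rest frame, the
direction of any one final lepton is isotropic and independent of the lepton
energies. Let $H^+$ have rapidity $y$ and no transverse momentum, and let the
lepton have rest frame energy $E$ and polar angle $\theta$. The cut $p_T>p_0$ reads
\begin{align}
|\cos\theta|<c\equiv\sqrt{1-p_0^2/E^2},
\end{align}
with $c=0$ for $E<p_0$. The cut $|\eta|<\eta_0$ reads $-t_+<\cos\theta<t_-$, with
$t_\pm=\tanh(\eta_0\pm y)$. For $|y|<\eta_0$, the numbers $c$ and $t_\pm$ lie in
$[0,1]$. The probability to pass both cuts is then
\begin{align}
\tfrac12\left[\min(c,t_+)+\min(c,t_-)\right]\ \geq\ c\,T(y),
\label{single}
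\end{align}
where $T=(t_++t_-)/2$. We set $T=0$ for $|y|>\eta_0$, so that $cT$ is a lower
bound for all $y$.

To average over $y$, we model the heavy quark densities by the sea quark form
$x^{-a}(1-x)^7$. The power $a$ drops out at fixed mass, leaving
$d\sigma/dy\propto(1-2z\cosh y+z^2)^7$ with $z=m_{H^+}/\sqrt s$. For
$\eta_0=2.47$ this gives $\bar T=0.92$ at 420~GeV. Heavier bosons are more
central, so we use this value for all masses.

For $n$ observed events and background $b\pm\delta b$, we obtain the 95\% CL
limit $N$ on the signal from the Gaussian form of the CL$_s$
criterion~\cite{Read},
\begin{align}
\Phi\Big(\frac{n-b-N}{\sqrt{b+N+\delta b^2}}\Big)
=0.05\,\Phi\Big(\frac{n-b}{\sqrt{b+\delta b^2}}\Big),
\label{CLs}
\end{align}
where $\Phi$ is the normal cumulative distribution.

We turn first to trileptons. The $3\ell$ region of Ref.~\cite{WWW}, with
139~fb$^{-1}$, requires exactly three leptons, $\mu^\pm\mu^\pm e^\mp$ or
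$e^\pm e^\pm\mu^\mp$. They must have $p_T>20$~GeV, one of them above 27~GeV, and
$|\eta|<2.47$ (2.5 for muons). Events with a $b$-tagged jet are vetoed. There is
no cut on missing energy or invariant mass. ATLAS observes 79 events. The fitted
total is $89.0\pm5.4$, of which 34.8 are $WWW$ events at signal strength 1.61.
We restore $WWW$ to its SM rate, which leaves more room for a signal and gives
$b=75.8$. With $\delta b=5.4$, Eq.~(\ref{CLs}) gives $N<25$.

Two chains following $H^+\to HW^+$ enter this region,
\begin{align}
&W^+\to\mu^+\nu,\quad H\to\mu^+\tau^-,\quad\tau^-\to e^-\nu\bar\nu,\notag\\
&W^+\to e^+\nu,\quad H\to\mu^-\tau^+,\quad\tau^+\to e^+\nu\bar\nu,
\end{align}
and likewise for $H^-$. The two charge states of $H\to\tau\mu$ are equally
likely. The chains therefore make up a fraction $0.108\times0.178=0.0192$ of all
$\tau\mu W$ events.

We now average $c$ for each of the three leptons. The $W$ is longitudinal, so
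the energy of its lepton has density $6(E-E_-)(E_+-E)/p^3$, with
$E_\pm=(E_W\pm p)/2$ and $E_W^2=p^2+m_W^2$. Both benchmarks have
$E_-<p_0=20$~GeV. Writing $R=(E_+^2-p_0^2)^{1/2}$, integration gives
\begin{align}
\bar c_W=\frac6{p^3}\bigg[&\frac{E_W}2\Big(E_+R-p_0^2\ln\frac{E_++R}{p_0}\Big)
 -\frac{R^3}3\notag\\
&-\frac{m_W^2}4\Big(R-p_0\arccos\frac{p_0}{E_+}\Big)\bigg],
\end{align}
or $\bar c_W=0.894$, 0.929.

The energies of the $\mu$ and $\tau$ from $H$ are each uniform between
$(E_H\pm p)/2$, with $E_H^2=p^2+m_H^2$. Hence $\langle E^{-2}\rangle=4/m_H^2$ and
$\langle E^{-4}\rangle=16k/m_H^4$, where $k=1+4p^2/3m_H^2=1.085$, 1.315. For
$0\leq u\leq1$ one has $\sqrt{1-u}\geq(1-u)(1+u/2)$, and the right side is
negative for $u>1$. A lepton carrying a fraction $x$ of this energy thus has
\begin{align}
\bar c(x)\geq1-\frac{\xi^2}{2x^2}-\frac{k\,\xi^4}{2x^4},\qquad
\xi=\frac{2p_0}{m_H}.
\label{cx}
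\end{align}
We impose the 27~GeV cut on the prompt muon, for which $x=1$, and find
$\bar c_\mu\geq0.983$.

The electron is collinear with its parent $\tau$, and its energy fraction $x$ is
independent of the other variables. The density of $x$ is $\frac43(1-x^3)$ for
$\tau_L$ and $f(x)=2-6x^2+4x^3$ for $\tau_R$~\cite{BHM}. The cumulative
distribution for $\tau_R$ exceeds that for $\tau_L$ by
$\frac23x(1-x)^2(1+2x)\geq0$. Since the acceptance increases with $x$, using $f$
gives a lower bound for any ratio $\rho_{\tau\mu}/\rho_{\mu\tau}$. We keep only
$x>0.16$ and define $J_n=\int_{0.16}^1dx\,f(x)/x^n$, so that
\begin{align}
J_0=0.6875,\quad J_2=7.409,\quad J_4=137.9.
\end{align}

Three conditions with probabilities $P_i$ hold together with probability at least
$P_1+P_2+P_3-2$, whatever their correlations. We apply this at fixed $x$, insert
Eqs.~(\ref{single}) and (\ref{cx}), and integrate. With $\xi=2/15$, the
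acceptance satisfies
\begin{align}
{\cal A}&\geq\bar T\Big[J_0(1+\bar c_\mu+\bar c_W)
 -\frac{\xi^2}2J_2-\frac{k\,\xi^4}2J_4\Big]-2J_0\notag\\
&\simeq0.36,\ 0.38.
\label{acc}
\end{align}
We use 0.36 for both benchmarks.

Two efficiencies must be estimated. The identification criteria of
Ref.~\cite{WWW} retain about 80\% of electrons~\cite{eperf} and over 95\% of
muons~\cite{muperf}. To allow for isolation, trigger and other losses, we adopt
0.55 per electron and 0.80 per muon. The average over the two chains is
$\epsilon_\ell=0.30$. As a check of scale, on-shell $WWW$ production at
209~fb~\cite{WWW} yields 119 events of the required flavors, counting leptonic
$\tau$ decays. The yields in Ref.~\cite{WWW} imply that 12 to 13 are selected.
This fraction is close to our ${\cal A}\epsilon_\ell=0.11$.

The $b$ veto matters because each incoming heavy quark $Q$ leaves a partner from
gluon splitting. At leading logarithm, the fraction of partners above the 20~GeV
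jet threshold is
\begin{align}
\frac{\ln[\alpha_s(20~{\rm GeV})/\alpha_s(\mu_F)]}
     {\ln[\alpha_s(m_Q)/\alpha_s(\mu_F)]},
\end{align}
where $\mu_F\simeq m_{H^+}/4$~\cite{MSW}. With $\alpha_s=0.35$, 0.215, 0.153,
0.113 at $m_c$, $m_b$, 20~GeV, 125~GeV, this is 0.47 for $b$ and 0.27 for $c$. We
treat all such jets as central, and take tagging rates of 0.85 for
$b$~\cite{WWW} and 0.4 for $c$. The survival probability is then 0.54, and we
adopt $\epsilon_b=0.5$.

Dividing $N<25$ by
$139~{\rm fb}^{-1}\times0.0192\times{\cal A}\epsilon_\ell\epsilon_b$ and rounding
up, we obtain
\begin{align}
\sigma(pp\to H^\pm\to HW^\pm\to\tau\mu W^\pm)\lesssim0.18~{\rm pb}.
\label{lim3}
\end{align}
The points that saturate Eq.~(\ref{old}) would add about 70 and 80 events,
doubling the observed sample.

Define $\eta_3=0.18~{\rm pb}/\sigma_0$. By Eqs.~(\ref{ddef}) and (\ref{width}),
the limit implies
\begin{align}
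|\rho_{tc}|^2\,\frac{G}{w+3|\rho_{tc}|^2}\,\frac1{1+d}\leq\eta_3.
\end{align}
Eliminating $|\rho_{tc}|^2$ in favor of $d$ gives
\begin{align}
(d+1)\Big(d+\frac{\kappa w}{S}\Big)\geq\frac{G}{3\eta_3}\,d,
\label{quad}
\end{align}
where $G/3\eta_3=13.8$, 42.4. The ratio $w/S$ decreases with $S$. By
Eq.~(\ref{S0}), any allowed set of couplings therefore also satisfies
Eq.~(\ref{quad}) with $w/S$ evaluated at $S_0$.

For $\Delta a_\mu=192\times10^{-11}$ this gives $\kappa w/S=1.47$, 7.29, and the
excluded intervals are $0.130<d<11.2$ and $0.215<d<33.9$. In each case the region
above the interval is ruled out by Eq.~(\ref{dB}). For $100\times10^{-11}$ we
have $\kappa w/S=2.40$, 13.6. The intervals are $0.236<d<10.2$ and
$0.498<d<27.3$, and Eq.~(\ref{dB}) again removes the upper region. We conclude
that, for arbitrary complex $\rho_{\tau\mu}$ and $\rho_{\mu\tau}$,
\begin{align}
{\cal B}(H\to\tau\mu)\gtrsim
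\begin{cases}
0.88,\ 0.82, & |\Delta a_\mu|\geq192\times10^{-11},\\
0.80,\ 0.66, & |\Delta a_\mu|\geq100\times10^{-11}.
\end{cases}
\label{main}
\end{align}
For real $\rho_{\tau\mu}=\rho_{\mu\tau}$ one has $|\rho_{tc}|^2=S_0d/3\kappa$.
This gives Eq.~(\ref{new}) and the $3\ell$ entries of Table~\ref{tab}.

\begin{table*}[t]
\caption{Upper bounds on $|\rho_{tc}|$ for real $\rho_{\tau\mu}=\rho_{\mu\tau}$,
$m_A=m_{H^+}$ and $|\rho_{tt}|\leq0.1$, with masses in GeV. The $B\to D\ell\nu$
columns use the bound of Ref.~\cite{Hou}, Eq.~(\ref{BD}). The $\mu\nu$ and
$3\ell$ columns follow from Eqs.~(\ref{munu}) and (\ref{quad}). The trilepton
bound is evaluated only for $m_H=300$~GeV. The strongest bound is in boldface.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccc|cccc|cccc}
 & & & \multicolumn{4}{c|}{$\Delta a_\mu=192\times10^{-11}$}
     & \multicolumn{4}{c}{$\Delta a_\mu=100\times10^{-11}$}\\
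$m_H$ & $m_{H^+}$ & $G$
 & $\rho_{\tau\mu}$ & $B\to D\ell\nu$ & $\mu\nu$ & $3\ell$
 & $\rho_{\tau\mu}$ & $B\to D\ell\nu$ & $\mu\nu$ & $3\ell$\\ \hline
300 & 420 & 0.137 & 0.192 & 0.19 & 0.15 & {\bf 0.085} & 0.139 & 0.27 & 0.22 & {\bf 0.082}\\
300 & 500 & 0.817 & 0.167 & 0.32 & 0.35 & {\bf 0.094} & 0.120 & 0.44 & 0.60 & {\bf 0.10}\\
400 & 500 & 0.040 & 0.290 & 0.18 & {\bf 0.091} & -- & 0.209 & 0.25 & {\bf 0.11} & --\\
600 & 750 & 0.259 & 0.416 & 0.29 & {\bf 0.12} & -- & 0.300 & 0.40 & {\bf 0.14} & --\\
700 & 750 & 0     & 0.803 & 0.15 & {\bf 0.085} & -- & 0.580 & 0.21 & {\bf 0.087} & --
\end{tabular}
\end{ruledtabular}
\end{table*}

When $H^+\to HW^+$ is closed or subdominant, $H^+\to\mu^+\nu_\tau$ becomes the
better probe. The neutrino flavor forbids interference with $W$ exchange. The
ATLAS $W'$ search with 139~fb$^{-1}$~\cite{Wprime}, which has no $b$ veto, reports
the following muon yields in bins of transverse mass:
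\begin{align}
400\text{--}600~{\rm GeV}:&\quad n=26225,\ \ b=25800\pm1400,\notag\\
600\text{--}1000~{\rm GeV}:&\quad n=5393,\ \ b=5300\pm400.
\end{align}
Eq.~(\ref{CLs}) gives $N<3100$ and $N<870$.

We use the bin that contains $m_{H^+}$, with lower edge $M$. Since $m_T=2p_T$,
Eq.~(\ref{single}) bounds the acceptance from below by
$\bar T(1-M^2/m_{H^+}^2)^{1/2}$. ATLAS quotes a trigger efficiency of 0.85, and a
muon efficiency that decreases with $p_T$ and equals 0.69 at 1~TeV. Their product
with $\bar T$ is 0.54, which we lower to 0.5 to allow for migration out of the
bin. At 420, 500 and 750~GeV we then find $\sigma{\cal B}(\mu\nu)\lesssim146$, 74
and 21~fb, that is,
\begin{align}
|\rho_{tc}|^2{\cal B}(H^+\to\mu^+\nu)\lesssim\eta_1=(2.7,\,2.7,\,3.5)\times10^{-3}.
\end{align}
Inserting Eq.~(\ref{width}), for $|\rho_{\tau\mu}|^2>3\eta_1$ we obtain
\begin{align}
|\rho_{tc}|^2\lesssim\frac{\eta_1\,w}{|\rho_{\tau\mu}|^2-3\eta_1}.
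\label{munu}
\end{align}

Table~\ref{tab} compares the three probes. Its last two rows lie above the
560~GeV limit of Ref.~\cite{WangZhang}. In every case one of the LHC bounds
improves on Eq.~(\ref{BD}), by a factor between 1.7 and 4.3. The gain is larger
at the smaller $\Delta a_\mu$. This is because the $B$ decay bound weakens as
$1/\rho_{\tau\mu}$, whereas a resonance rate feels $\rho_{\tau\mu}$ only through
branching ratios.

\section{Discussion and Conclusion}

Consider the benchmarks of Ref.~\cite{Hou}. Eq.~(\ref{old}) allowed the limit on
$\rho_{tt}$ from $gg\to H\to\tau\mu$ to be relaxed by factors of 1.29, 1.86. We
now have
\begin{align}
\sqrt{1+d}\lesssim1.06,\ 1.10.
\end{align}
The effect on $gg\to A\to\tau\mu$ is smaller still, since $A\to HZ$ already takes
more than half of the $A$ width. The limit on $\rho_{tt}$ found at $\rho_{tc}=0$
thus holds to about 10\% for every allowed $\rho_{tc}$.

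The other signatures are affected as well. The ratio of $tcW$ to $\tau\mu W$
rates is $d$, so Eq.~(\ref{lim3}) limits resonant $tcW$ production to 23, 39~fb.
With the same normalization, Eq.~(\ref{old}) allowed 0.3, 1.4~pb. The excess of
$B\to D\mu\nu$ over $B\to De\nu$ is limited to about 1.7\%, 0.8\%. In electroweak
pair production, the probability that two $H$ bosons both decay to $\tau\mu$ is
at least 0.78, 0.67, instead of 0.36, 0.08. Hence $\rho_{tc}$ cannot hide the
multilepton signals of Ref.~\cite{IOT}. Extending the analysis of
Ref.~\cite{WangZhang} to these large mass splittings might exclude the benchmarks
altogether, but we have not shown this.

The main uncertainty lies in $\sigma_0$, $\bar T$ and the efficiencies, which are
estimates. Given these inputs, the acceptance bound and the steps to
Eq.~(\ref{main}) are inequalities at leading order. If the trilepton yield were
half of what we use, the bounds in Eq.~(\ref{new}) would become
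$|\rho_{tc}|\lesssim0.14$, 0.16, still below Eq.~(\ref{old}). The bound of 0.15
from $\mu\nu$ at 420~GeV uses different data and efficiencies. We have also
omitted several positive contributions to the trilepton count, namely
$W\to\tau\to\ell$, $cg\to tH,\,tA$, and electroweak pair production. On the other
hand, the backgrounds of Ref.~\cite{WWW} are post-fit values, and an experimental
analysis should refit them with the signal included.

The flavor bound can also be sharpened. The Belle~II measurement of the
universality ratio~\cite{BelleII}, with an error near 3\%, would lower the
$B\to D\ell\nu$ entries of Table~\ref{tab} by roughly a third. They would all
remain above the boldface entries. The endpoint of the $q^2$ spectrum has further
sensitivity to scalar currents~\cite{JungStraub} and may be competitive, but we
have not fitted it.

Our bounds do not cover everything. We do not improve the 340~GeV benchmark of
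Ref.~\cite{Hou}, where the dilution was small to begin with. They also fade for
small $\Delta a_\mu$. At the central value of Eq.~(\ref{da}), the trilepton count
excludes only $0.10\lesssim|\rho_{tc}|\lesssim0.26$ at 420~GeV, and nothing at
500~GeV. The $\mu\nu$ bound persists for compressed spectra: for the last row of
Table~\ref{tab} it becomes 0.092, against 0.33 from Eq.~(\ref{BD}).

In summary, the coupling that dilutes $H\to\tau\mu$ also produces $H^+$
resonantly, and Run~2 data already restrict it. At the benchmarks where dilution
was thought to be large, the ATLAS trilepton count gives $|\rho_{tc}|\lesssim0.1$
and keeps ${\cal B}(H\to\tau\mu)$ above 80\%. The single muon spectrum gives
similar bounds on $\rho_{tc}$ for heavier bosons. A dedicated search for
$H^\pm\to\tau\mu W^\pm$ that admits hadronic $\tau$ decays and $b$-jets would
extend the test to smaller contributions to muon $g-2$.

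\end{document}
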